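\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Linear Quantum Mechanics and Finite Amplitudes\\ for Recoiling D-particles to All Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the open-string degenerations of world sheets ending on D-particles, to all orders in the string coupling. They lead to a linear Schr\"odinger equation, with or without world-sheet supersymmetry. For a single particle we place Euclidean time on a circle twisted by parity, where ordinary world-sheet perturbation theory has no open-string zero modes. Under stated assumptions on the collective coordinate, all leading and subleading recoil divergences then exponentiate to the relativistic kinetic energy. The remaining factor is the exact spin-averaged amplitude in the Breit frame. At one loop it is the finite part of the usual annulus integral, for any number of closed strings. This reduces the amplitude of Sen and Stefa\'nski to a single integral, and gives a finite one-loop amplitude for graviton scattering on a recoiling type IIA D-particle.
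\end{abstract}

\tableofcontents

\section{Introduction}

A D-particle that absorbs momentum from closed strings cannot stay at rest. World-sheet perturbation theory around a static particle signals this by a divergence of the annulus amplitude, which arises when the annulus develops a long strip \cite{PT,FPR}. Two questions follow. One is which equation of motion results from summing such degenerations. The other is which finite amplitude is left once they have been summed.

The first question is the subject of the review by Mavromatos \cite{M}, which builds on the logarithmic recoil operators of \cite{KMW}. There a sum over pinched surfaces, with the world-sheet scale taken as time, is argued to give bosonic matrix D-particles a non-linear Schr\"odinger equation. Its diffusion coefficient is set by the recoil velocity \cite{MS1}. World-sheet supersymmetry is argued to cancel the divergences \cite{MS2}, and thereby to remove or suppress the non-linearity.

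The second question was studied with dynamical world lines in \cite{HK,E,CEN}. Craps, Evnin and Nakamura \cite{CEN} showed that the annulus divergence cancels in that formalism, and gave evidence from the Born--Infeld action that the divergences can be resummed. The most complete result known to us is that of Sen and Stefa\'nski \cite{SS}. Using string field theory, they obtained an unambiguous one-loop amplitude for one zero-energy tachyon on a bosonic D-particle. Their method needs the map from the string field to the collective coordinate, together with its Jacobian, and the answer is a limit of a sum of nine terms.

Here we treat both questions to all orders. We first show that the wavefunction of any number of D-particles obeys a linear equation whose Hamiltonian keeps no memory of earlier collisions. Supersymmetry plays no part in this. Our main result concerns one particle of mass $M$, which absorbs a total spatial momentum $q$ from any number of closed strings:
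\begin{equation}\label{main}
\cA(-q/2\to q/2)=\lim_{\beta\to\infty}
e^{\beta\left(\sqrt{M^2+q^2/4}\,-M\right)}\,\langle\cO\rangle_\beta .
\end{equation}
The left side is the exact spin-averaged recoil amplitude in the Breit frame, to which every physical process can be boosted. On the right, $\langle\cO\rangle_\beta$ is the amplitude for a \emph{static} particle on a parity-twisted time circle of length $\beta$. Computing it requires no recoil operator, field redefinition or Jacobian. Equation \eqref{main} holds order by order in the coupling $g_s$, under the three assumptions of section 4.1.

Several ingredients are borrowed. The relation between parity-twisted traces and Weyl symbols is due to Grossmann and Royer \cite{GR}. In classical world-line calculations, time-symmetric propagators are known to refer to the mean of the initial and final momenta \cite{MPS}. Section 3 combines causal factorization with the time-local generators of \cite{vK}, and the perturbative localization of string field actions goes back to \cite{EW}.

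Section 2 specifies the world-line actions that we consider, and section 3 derives the linear evolution equation. Section 4 proves \eqref{main}. In section 5 we evaluate it at one loop for the bosonic string and the superstring, and find in particular that supersymmetry does not cancel the recoil divergence. Section 6 contains our conclusions. The comparison with \cite{SS} is carried out in an appendix.

\section{D-particles in Changing Backgrounds}

In open-closed string field theory, a long strip is an open-string propagator. We integrate out the massive open strings and, as in \cite{SS}, the non-dynamical gauge modes. There remain finitely many light fields on the world line: the transverse modes $y$ and, for the superstring, fermions $\theta$. For $N$ particles these are matrices. The Euclidean action is
\begin{equation}\label{action}
S=\int d\tau\left(\tfrac12M\dot y^2+\tfrac12\theta\dot\theta\right)+I,
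\qquad I=\int d\tau\,L(\tau).
\end{equation}
The interaction $I$ contains surfaces of every topology. It is a formal series in $g_s$ and in the closed-string background. We grade it so that it has no term of order zero and each order has bounded degree in the fields. A term of order $n$ in an amplitude then contains at most $n$ vertices. All bounds and limits below are meant order by order.

The vertices are non-local in time, and we need a measure of their size. Call a \emph{monomial} a finite product of fields, each smeared with a function bounded by one and supported in an interval of unit length. Its \emph{range} $\ell$ is the length of the smallest interval containing these supports. By Fourier expanding smooth kernels in unit boxes, we write
\begin{equation}
L(\tau)=\int d\mu_\tau(V)\,V,\qquad
m_k=\sup_\tau\int|d\mu_\tau(V)|\,\bigl(1+\ell(V)\bigr)^k .
\end{equation}
Here $V$ runs over Grassmann-even monomials whose support begins at $\tau$. We refer to $|d\mu|$ as the \emph{weight} and to $m_k$ as the $k$th \emph{moment}.

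String vertices are Gaussian damped in Euclidean energy, and massive propagators decay exponentially in time. All moments are therefore finite when the massless closed-string fields are treated as a background. Exchange of these fields adds power-law tails. In $d+1$ dimensions a single exchange falls as $\ell^{1-d}$, which has a finite first moment for $d>3$. For the bosonic string we make the usual formal provisions: closed-string tadpoles are dropped, and squared tachyon masses are continued from positive values.

Let $H_0=p^2/2M$, and let $\cT$ denote the time-ordered product of free fields. Two elementary properties will be used. The free fields, $y-i\tau p/M$ and $\theta$, are polynomial in time. Moreover,
\begin{equation}\label{causal}
\cT[XY]=\cT[X]\,\cT[Y]\quad\text{if $X$ is supported later than $Y$.}
\end{equation}

\section{Linear Dynamics of D-particles}

In this section $N$ and the time dependence of the background are arbitrary, and all moments are finite. Sources for the light fields may be included in $L$. Switch on the interaction at a time $\sigma$, and define
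\begin{equation}
U(\tau,\sigma)=\cT\exp\Bigl(-\int_\sigma^\tau L\Bigr),\qquad
K(\tau,\sigma)=-e^{-\tau H_0}\,\partial_\tau U(\tau,\sigma)\,U(\tau,\sigma)^{-1}e^{\tau H_0}.
\end{equation}
The inverse exists as a formal series. At each order $K$ is a polynomial in $y,p,\theta$. The wavefunction $\Psi(\tau)=e^{-\tau H_0}U(\tau,\sigma)e^{\sigma H_0}\Psi(\sigma)$ evolves with $H_0+K$. Because the vertices are non-local, $K$ could depend on the whole history, including the recoil suffered in earlier collisions. We now show that it does not.

Suppose first that all ranges are at most $r$, and that $\tau-\sigma>nr$. Through order $n$, $K$ is a sum of multilinear integrals over at most $n$ vertices. It is therefore enough to consider
\[
L(\tau')=\sum_{j=1}^n\varepsilon_j\,\delta(\tau'-\tau_j)V_j ,
\]
with commuting parameters obeying $\varepsilon_j^2=0$. The intervals $[\tau_j,\tau_j+r]$ cannot cover $(\sigma,\tau)$. Choose a point $c$ that they miss. By \eqref{causal},
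\[
U(\tau',\sigma')=U(\tau',c)\,U(c,\sigma')\qquad(\tau'\ge c\ge\sigma').
\]
The last factor cancels in $K$. Hence $K(\tau,\sigma')=K(\tau,\sigma)$ for all $\sigma'\le\sigma$.

For unbounded ranges, compare $K(\tau,\tau-T)$ with $K(\tau,\tau-T')$, where $T\le T'\le2T$. Since the free fields are polynomial in time, the coefficients of each term are bounded by a polynomial in $T$ and in the ranges of its vertices. All moments are finite, so discarding the vertices with $\ell>T/2n$ changes both operators by $O(T^{-\infty})$. After this truncation they are equal. Summing over $T,2T,4T,\dots$ shows that $H(\tau)=H_0+K(\tau,-\infty)$ exists, and that
\begin{equation}\label{memory}
H(\tau)=H_0+K(\tau,\tau-T)+O(T^{-\infty}).
\end{equation}
Apart from a transient which decays faster than any power of $\tau-\sigma$, we obtain
\begin{equation}\label{schr}
-\partial_\tau\Psi=H(\tau)\Psi .
\end{equation}

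The operator $H(\tau)$ is linear and independent of the state. By \eqref{memory} it depends only on the background near $\tau$. Once the closed strings have passed, it returns to the operator that governed the particles before the collision. A diffusion term whose strength is fixed by the past recoil, as proposed in \cite{M,MS1}, therefore arises at no order. The proof used only the two properties stated at the end of section 2, so it also applies if the world-line gauge field and ghosts are kept among the light fields.

\section{The Recoil Problem to All Orders}

\subsection{Collective coordinates}

From now on $N=1$, and massless closed-string exchange is included. The external strings are Euclidean wave packets, rapidly decreasing in time, with definite spatial momenta of sum $q$. They are amputated and continued to the mass shell at the end. Let $\cO$ be the insertion obtained by differentiating $e^{-I}$ once with respect to each of them. Henceforth $I$ denotes the source-free interaction. We assume the following.

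\begin{itemize}
\item[(A)] A formal change of variables $y\to\chi$, commuting with parity, makes translations act as shifts of $\chi$. With its Jacobian included, $I$ is then an even functional of $u=\dot\chi$ and depends otherwise only on $\theta$. Also $\cO=e^{iq\cdot\chi(0)}F[u,\theta]$.

\item[(B)] In terms of monomials in $u$ and $\theta$, $I$ has a finite first moment and $F$ has finite total weight. On a circle of length $\beta$, the vertices are the periodized ones, up to terms whose total weight vanishes as $\beta\to\infty$.

\item[(C)] All $n_s$ spin states of the isolated particle have the energy $E(p)=\sqrt{M^2+p^2}+\text{const}$.
\end{itemize}

Assumption (A) is the framework in which \cite{SS} defines the recoil amplitude. We need only the existence of $\chi$. Assumption (B) expresses the absence of soft closed-string divergences, and allows the tails described in section 2. Its remainder terms come from loops of eliminated fields that wind the circle. Assumption (C) expresses Poincar\'e invariance and, for the superstring, the degeneracy of the BPS multiplet.

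\subsection{Factorization on a long interval}

For an interval $J$, let $I_J$ be the part of $I$ supported in $J$. For a monomial $X$ supported in $J$, set
\begin{equation}
N_J(X)=e^{|J|(E-H_0)}\,\cT\bigl[Xe^{-I_J}\bigr].
\end{equation}
Everything here commutes with $p$. At fixed $p$, $N_J(X)$ is an $n_s\times n_s$ matrix.

Cut $J$ at a point into a later part $J_+$ and an earlier part $J_-$. The vertices that straddle the cut have total weight at most $m_1$, because a vertex of range $\ell$ straddles it for a set of starting times of length $\ell$. Each is a finite sum of products of a later and an earlier monomial. Expanding in these vertices and using \eqref{causal} gives
\begin{equation}\label{cut}
N_J(X_+X_-)=N_{J_+}(X_+)N_{J_-}(X_-)
+\int d\nu\;N_{J_+}(X_+Y_+)\,N_{J_-}(Y_-X_-)
\end{equation}
for $X_\pm$ supported in $J_\pm$. The measure $\nu$ on pairs $(Y_+,Y_-)$ has finite weight at each order and no term of order zero. It depends on $J$ only through the condition that $Y_\pm$ lie in $J$. Several cuts are handled in the same way.

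We claim that at every order:
\begin{itemize}
\item[(i)] $N_J(X)$ is bounded, uniformly in $J$ and in monomials $X$ of given degree.
\item[(ii)] If $X_+$ and $X_-$ are held fixed relative to the upper and lower ends of $J$, then
\begin{equation}\label{factor}
\lim_{|J|\to\infty}N_J(X_+X_-)=\Lambda_+(X_+;p)\,\Lambda_-(X_-;p),
\end{equation}
where $\Lambda_\pm(1;p)$ are invertible.
\end{itemize}

At order zero both statements follow from Wick's theorem, since the $u$ contraction is $\delta(\tau-\tau')/M$ and the $\theta$ contraction is bounded. Assume them below order $n$.

Let $f(T)$ be the order-$n$ part of $N_{[0,T]}(1)$. By \eqref{cut}, the difference
\[
b(T,T')=f(T+T')-f(T)-f(T')
\]
involves only lower orders of $N$. It is bounded by (i). By (ii) and dominated convergence it has a limit as $T,T'\to\infty$. A locally bounded function with bounded $b$ differs from a linear function by a bounded amount \cite{Hy}, so $f(T)=-Th+O(1)$. The matrix $h$ is the order-$n$ energy at momentum $p$ minus the order-$n$ part of $E(p)$. Assumption (C) is precisely the statement that $h=0$. Thus $f$ is bounded, and telescoping gives
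\begin{equation}
f(T)=-\sum_{j\ge0}2^{-j-1}\,b(2^jT,2^jT).
\end{equation}
In particular $f(T)$ has a limit.

For general $X$, cut at the ends of the unit intervals that carry its factors. Each resulting piece either has bounded length or contains no factor of $X$. On the latter pieces the only contribution of order $n$ is $f$, and all other contributions are of lower order. This proves (i). The same decomposition, with dominated convergence, shows that the limit $N_\infty(X_+,X_-)$ in \eqref{factor} exists.

It remains to factorize this limit. Put
\[
D(X_+,X_-)=N_\infty(X_+,X_-)-N_\infty(X_+,1)\,N_\infty(1,1)^{-1}N_\infty(1,X_-),
\]
so that $D(1,X_-)=0$. Cutting just below $X_+$ gives
\[
D(X_+,X_-)=\int d\nu\;N_{J_+}(X_+Y_+)\,D(Y_-,X_-).
\]
Since $\nu$ has no term of order zero, $D$ vanishes at order $n$. This proves (ii) and completes the induction.

\subsection{The recoil amplitude}

By linearity take $F$ to be a monomial supported in $[-r,r]$. The general case follows by dominated convergence, because (i) gives bounds independent of $r$.

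The recoil amplitude is extracted from the evolution over a long interval $[-T,T]$, with the particle prepared and detected by arbitrary insertions $X_\mp$ at the ends. Cutting at $\pm r$ and using \eqref{factor}, we find
\begin{multline}\label{lsz}
\lim_{T\to\infty}e^{T[E(p')+E(p)]}\,
\langle p'|e^{-TH_0}\,\cT\bigl[X_+\cO X_-e^{-I_{[-T,T]}}\bigr]e^{-TH_0}|p\rangle\\
=(2\pi)^d\delta^d(p'-p-q)\,\Lambda_+(X_+;p')\,\cS(p',p)\,\Lambda_-(X_-;p),
\end{multline}
where
\begin{equation}\label{S}
\cS(p',p)=\int d\bar\nu\;\Lambda_-(Y_+;p')\,C(Y_0)\,\Lambda_+(Y_-;p).
\end{equation}
The finite measure $\bar\nu$ comes from the vertices that straddle $\pm r$, and includes the term with no such vertex. Their parts above, inside and below $[-r,r]$ are $Y_+$, $Y_0$ and $Y_-$. The matrix $C(Y_0)$ is the contribution of the central interval, which contains $\cO$.

Equation \eqref{lsz} is the reduction formula for the D-particle. The factors $\Lambda_\pm$ belong to the external legs. The matrix $\cS$ is independent of $X_\pm$ and equals one for $\cO=1$. It is the amplitude between states normalized to $(2\pi)^d\delta^d(p-p')$, and we define
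\begin{equation}
\cA(-q/2\to q/2)=n_s^{-1}\tr\cS(q/2,-q/2).
\end{equation}
The factorization \eqref{factor} is unique up to a matrix $G(p)$, which is even in $p$ if it respects parity. The resulting change $\cS\to G(p')\cS G(p)^{-1}$ leaves $\cA$ unaltered.

\subsection{The twisted time circle}

Now impose $\chi(\tau+\beta)=-\chi(\tau)$ and $\theta(\tau+\beta)=-\theta(\tau)$. For $|\tau|<\beta$ the free propagators are
\begin{equation}\label{prop}
\langle\chi^i(\tau)\chi^j(0)\rangle=\frac{\delta^{ij}}{M}\Bigl(\frac\beta4-\frac{|\tau|}2\Bigr),
\qquad
\langle\theta^\alpha(\tau)\theta^\gamma(0)\rangle=\tfrac12\delta^{\alpha\gamma}\operatorname{sgn}\tau .
\end{equation}
They are those of the normalized trace $\Tr[\Pi\,e^{-\beta H_0}\cT(\cdots)]$, where $\Pi|p\rangle=|{-p}\rangle$ acts trivially on spin. Let $Z_\beta[\cO]$ be the unnormalized trace with $\cO$ and the interaction inserted, and put $\langle\cO\rangle_\beta=Z_\beta[\cO]/Z_\beta[1]$.

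Only $\cO$ changes the momentum, so the trace contains
\[
\int d^dp\;\delta^d(-p-p-q)=2^{-d}.
\]
The momentum is $-q/2$ just before the insertion and $q/2$ just after it. The twist thus selects the Breit frame.

By (B), the vertices of range greater than $\beta/4$ have a total weight on the circle that tends to zero, as do the remainder terms. By (i), adding or omitting them changes $e^{\beta E(q/2)}Z_\beta[\cO]$ by $o(1)$. Cut the circle at $\pm r$. The straddling vertices are then those of \eqref{S}, and the complement of the central interval is the single arc $[r,\beta-r]$, which carries momentum $q/2$.

The monomial $Y_+$ lies at the lower end of this arc. The monomial $Y_-$ lies at its upper end, with the signs of its fields reversed. The sign of its fermions cancels the sign from moving it past the other insertions. Because $I$ is even in $u$, the reversal of $u$ can be traded for $p\to-p$. By \eqref{factor} the arc contributes
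\[
\Lambda_+(Y_-;-q/2)\,\Lambda_-(Y_+;q/2)
\]
in the limit. Dominated convergence and cyclicity of the spin trace now give
\begin{equation}
\lim_{\beta\to\infty}e^{\beta E(q/2)}Z_\beta[\cO]=2^{-d}\tr\cS(q/2,-q/2).
\end{equation}
For $\cO=1$ this reads $e^{\beta E(0)}Z_\beta[1]\to2^{-d}n_s$. The ratio of the two limits is \eqref{main}.

\subsection{World-sheet interpretation}

On the twisted circle the quadratic action has no zero mode. The change of variables in (A) is then a change of variables in a well-defined Gaussian perturbation series, and it can be undone along with its Jacobian. Hence $\langle\cO\rangle_\beta$ may be computed with the original string field.

The boundary conditions are those of an exact string background. Combine the translation $\tau\to\tau+\beta$ with the reflection of all $d$ spatial coordinates and with world-sheet parity. In type IIA theory, take the lift to fermions that preserves the supersymmetries of the brane. This orientifold acts freely and has no orientifold planes. All massless open-string fields are odd under the twist, including the gauge field and ghosts, so all are antiperiodic. Siegel gauge, and with it the ordinary sum over world sheets, can be used directly.

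The recoil divergences are now powers of $\beta$, and \eqref{main} sums them to
\begin{equation}\label{sum}
\exp\Bigl[-\beta\Bigl(\frac{q^2}{8M}-\frac{q^4}{128M^3}+\cdots\Bigr)\Bigr].
\end{equation}
Moving the particle and the centre of reflection to $x$ multiplies the amplitude by $e^{iq\cdot x}$. Its asymptotic form $\mathcal Z(x,\beta)$ therefore satisfies
\begin{equation}\label{rg}
-\partial_\beta\mathcal Z=\Bigl(\sqrt{M^2-\tfrac14\nabla_x^2}-M\Bigr)\mathcal Z .
\end{equation}
For one particle, this scale equation replaces the Fokker--Planck equation that \cite{M} assigns to the sum over genera. Its leading term has the form of a diffusion, but it is the kinetic energy in imaginary time. Its coefficient depends neither on the state nor on supersymmetry.

\section{Modular Behavior at One Loop}

\subsection{The annulus with any number of closed strings}

At one loop the circle can be eliminated. Write $\cA=\cA^{(0)}+\cA^{(1)}+\cdots$, where $\cA^{(0)}$ is the disk amplitude. Equation \eqref{main} gives
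\begin{equation}\label{oneloop}
\langle\cO\rangle^{(1)}_\beta=-\frac{\beta q^2}{8M}\,\cA^{(0)}+\cA^{(1)}+o(1).
\end{equation}
Suppose that no proper non-empty subset of the closed-string energies sums to zero. Diagrams without a massless open string in a loop tend to their flat-space values. These include all diagrams of this order in which a closed-string tube separates the two boundaries.

In the other diagrams, no two massless lines can have zero energy simultaneously. A partition of unity reduces their loop integrands to a sum of terms $\varphi(\omega)/\omega^2$, with $\varphi$ smooth and rapidly decreasing. A fermion line is the case $\varphi(0)=0$. For each term,
\begin{align}
\frac1\beta\sum_{\omega\in\frac{2\pi}\beta(\mathbb Z+\frac12)}\frac{\varphi(\omega)}{\omega^2}
&=\frac\beta4\,\varphi(0)+\Delta[\varphi]+o(1),\label{mats}\\
\int\frac{d\omega}{2\pi}\,\frac{\varphi(\omega)}{\omega^2+\mu^2}
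&=\frac1{2\mu}\,\varphi(0)+\Delta[\varphi]+o(1),\label{mass}
\end{align}
as $\beta\to\infty$ and $\mu\to0$, with the same constant
\[
\Delta[\varphi]=\int\frac{d\omega}{2\pi}\,\frac{\varphi(\omega)+\varphi(-\omega)-2\varphi(0)}{2\omega^2}.
\]

Let $\int dt\,F(t)$ be the conventional flat-space annulus amplitude. The strip has width $\pi$ and length $2\pi t$, and the vertex positions have been integrated. Divergences unrelated to recoil are treated by the usual analytic continuation. In a diagram with an open-string loop, $2\pi t$ is the sum of the Schwinger parameters around the loop plus a bounded function. Inserting $e^{-2\pi\alpha'\mu^2t}$ thus adds $\mu^2$ to the squared masses in the loop and changes $\varphi$ by $O(\mu^2)$. It implements \eqref{mass}.

Comparing with \eqref{oneloop}, and using $\int_0^\infty dt\,\sqrt{2\alpha'/t}\;e^{-2\pi\alpha'\mu^2t}=1/\mu$, we obtain
\begin{equation}\label{fp}
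\cA^{(1)}=\int_0^\infty dt\left[F(t)+\frac{q^2}{4M}\sqrt{\frac{2\alpha'}t}\;\cA^{(0)}\right].
\end{equation}
In general the integral is understood with the factor $e^{-2\pi\alpha'\mu^2t}$ and $\mu\to0$. In both examples below it converges at large $t$ without this factor.

The subtracted term agrees with the divergence in Eq.~(5) of \cite{CEN}. The new content of \eqref{fp} is its finite part. If the static brane is placed in the Breit frame, the Hadamard finite part of the annulus is the physical amplitude, and there is no further correction.

\subsection{The bosonic D-particle}

Take the process of \cite{SS}, with one tachyon, $\alpha'=1$ and $q^2=4$. In terms of the coupling $g$ used there, $\cA^{(0)}=gM/2$ and
\begin{equation}
F(t)=\frac{g}{2\sqrt2\,\pi^2}\,t^{-1/2}\eta(it)^{-24}\int_0^{1/4}dx\;\phi(2x),
\qquad
\phi(z)=\Bigl[\frac{\vartheta_1'(0|it)}{\vartheta_1(z|it)}\Bigr]^2 .
\end{equation}
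The double pole at $x=0$ is due to the open-string tachyon. Analytic continuation assigns the value zero to $\int_0^1dz/\sin^2\pi z$, so we may subtract $\pi^2/\sin^2\pi z$ from $\phi$.

With $v=e^{-2\pi t}$ we have $\phi(z+int)=v^{n^2}e^{4\pi inz}\phi(z)$. The residue of $\phi$ at $z=int$ is therefore $4\pi in\,v^{n^2}$. Moving the contour upwards gives
\begin{equation}\label{partial}
\int_0^1dz\Bigl[\phi(z)-\frac{\pi^2}{\sin^2\pi z}\Bigr]=-8\pi^2\sum_{n\ge1}n\,v^{n^2},
\end{equation}
since the integral along $\operatorname{Im}z=(n+\frac12)t$ tends to zero. The $x$ integral is a quarter of this, and \eqref{fp} becomes
\begin{equation}\label{bos}
\cA^{(1)}=\frac g{\sqrt2}\int_{t_c}^\infty\frac{dt}{\sqrt t}
\left[1-\frac1{\eta(it)^{24}}\sum_{n\ge1}n\,e^{-2\pi n^2t}\right].
\end{equation}
As in \cite{SS}, the closed-string tachyon is treated by letting $1/t_c$ run to infinity parallel to the positive imaginary axis.

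The appendix shows analytically that the nine terms of \cite{SS} sum to \eqref{bos}. Their kinematics is not the Breit frame, but for this three-point function the frame affects only terms of relative order $M^{-2}$. Their calculation thus confirms the finite part of \eqref{fp} independently.

\subsection{The type IIA D-particle}

Consider the scattering of a graviton, dilaton or two-form of energy $\omega$ in the Breit frame. Put
\[
a=-\alpha'\omega^2,\qquad b=\tfrac14\alpha'q^2,\qquad M=1/(g_s\sqrt{\alpha'}).
\]
The disk and the annulus have the same polarization factor \cite{P}. In the normalization of Eqs.~(2.10) and (2.14) of \cite{DDRV}, transformed to the open channel, they read
\begin{equation}\label{susy}
\cA^{(0)}=\mathcal K\,\frac{B(a,1+b)}b,\qquad
F(t)=-4\sqrt2\,\pi g_s\,\mathcal K\,\frac{J(t)}{\sqrt t}.
\end{equation}
Here $B$ is the Euler beta function, $\mathcal K$ contains the polarizations and the disk normalization, and
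\begin{equation}
J(t)=\int_0^{1/2}\!dx_1\int_0^{1/2}\!dx_2\int_{-t/2}^{t/2}\!dw\;P^aQ^b,
\end{equation}
\[
P=\frac{G(2x_1)G(2x_2)}{G(x_1+x_2+iw)^2},\qquad
Q=\frac{G(x_1-x_2+iw)^2}{G(x_1+x_2+iw)^2},
\]
with $G(z)=|\vartheta_1(z|it)|\,e^{-\pi(\operatorname{Im}z)^2/t}$. We work at $a,b>0$ and reach physical energies by continuation.

First we bound the integrand. One has $Q\le1$ by positivity of the Dirichlet Green function. The closed-channel product formula shows that $G(x+iw)\ge G(x)$ and that $\ln G(x)$ is concave on $(0,1)$, so $P\le1$. Hence $J(t)\le t/4$, which controls small $t$.

At large $t$ the open-channel product formula gives, up to relative errors $O(e^{-\pi t})$,
\[
P=P_\infty\,e^{2\pi w^2/t},\qquad Q=1-P_\infty,\qquad
P_\infty=\frac{\sin2\pi x_1\,\sin2\pi x_2}{|\sin\pi(x_1+x_2+iw)|^2}.
\]
Since $P_\infty=O(e^{-2\pi|w|})$ and $|w|\le t/2$, it follows that $J(t)=J(\infty)+O(1/t)$.

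To compute $J(\infty)$, set $\gamma=2\pi x_1$ and $\zeta=e^{2\pi(w+ix_2)}$. The region $1-P_\infty<\rho^2$ is $|\zeta-e^{i\gamma}|<\rho\,|\zeta-e^{-i\gamma}|$. This is a disc of radius $R=2\rho\sin\gamma/(1-\rho^2)$, whose centre has squared modulus $1+R^2$. The integral of $d^2\zeta/|\zeta|^2$ over it is $\pi\ln(1+R^2)$. The volume of the region is therefore
\[
\frac1{(2\pi)^3}\int_0^\pi d\gamma\;\pi\ln(1+R^2)=-\frac1{4\pi}\ln(1-\rho^2).
\]
So $P_\infty$ is distributed with the measure $dP_\infty/4\pi P_\infty$, and
\begin{equation}\label{Jinf}
J(\infty)=\frac{B(a,1+b)}{4\pi}.
\end{equation}

Consequently $F(t)\sim-\sqrt2\,g_sb\,\cA^{(0)}/\sqrt t$. This is exactly the coefficient required by \eqref{fp}, although the normalization in \eqref{susy} was fixed without reference to recoil. The one-loop recoil amplitude of the superstring is
\begin{equation}\label{IIA}
\cA^{(1)}=\sqrt2\,g_s\,b\;\cA^{(0)}\int_0^\infty\frac{dt}{\sqrt t}
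\left[1-\frac{4\pi J(t)}{B(a,1+b)}\right],
\end{equation}
and the integral converges absolutely.

Equation \eqref{Jinf} also shows that the divergence survives supersymmetry, in line with the D-string analysis of \cite{LR}. The convergent modular integral in section 5.5 of \cite{M} results from propagating a product of two states, each of weight one. The translation mode is instead the single state $\psi^i_{-1/2}|\omega_E\rangle$. It has $L_0-\frac12=\alpha'\omega_E^2$ at Euclidean energy $\omega_E$, and produces the same $t^{-1/2}$ tail as in the bosonic theory.

The first open-string resonance gives a consistency check on the choice of frame. In the Breit frame the squared invariant mass of the incoming pair is
\[
s=M^2+2\omega\sqrt{M^2+q^2/4}+q^2/2 .
\]
A resonance at fixed $s$ must therefore move by $\delta\omega=-q^2/4M$. For the disk pole $-\mathcal K/(1+a)$ this means $\delta a=2g_sb$.

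In \eqref{IIA}, the $b$-dependent singularity at $a=-1$ comes from $w$ of order $t$. Taking $0<w<t$, we have there
\[
Q^b-1\simeq-4b\sin2\pi x_1\sin2\pi x_2\,\bigl(e^{-2\pi w}+e^{-2\pi(t-w)}\bigr).
\]
Near $a=-1$ this contributes $-\frac12bt\int_0^1d\xi\,e^{-2\pi t\xi(1+a-a\xi)}$ to $J$, where $\xi=w/t$. Its contribution to $\cA^{(1)}$ is the finite-part integral
\[
\frac{g_sb\,\mathcal K}2\int_0^1\frac{d\xi}{[\xi(1+a-a\xi)]^{3/2}}
=-g_sb\,\mathcal K\,\frac{1-a}{(1+a)^2}\simeq-\frac{2g_sb\,\mathcal K}{(1+a)^2}.
\]
This is the first-order term of $-\mathcal K/(1+a-2g_sb)$, as Lorentz invariance requires.

\section{Conclusions}

The open-string degenerations of D-particle world sheets lead to a linear Schr\"odinger equation at every order. For one particle their divergences sum to the relativistic recoil energy, and \eqref{main} extracts the physical amplitude from a static world-sheet calculation. World-sheet supersymmetry does not cancel these divergences, and it is not needed for linearity.

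The scope of these results is as follows. They concern formal perturbation series. The linear equation \eqref{schr} holds for any $N$, with the massless closed strings treated as an arbitrary background. Equation \eqref{main} is proved from (A)--(C), and we have not derived those assumptions from string field theory to all orders. In particular, for multiple massless exchange (B) rests on the usual power counting above four dimensions. Such exchange does not enter the open-string loops that determine \eqref{fp}.

Spin-flip amplitudes would require additional fermion insertions. Extending \eqref{main} to several particles is a harder problem, because their relative coordinates are strongly coupled at long times.

\appendix
\section{Comparison with String Field Theory}

The amplitude of \cite{SS} is given in Eqs.~(1.11)--(1.23) of that paper. It is the limit of
\[
\cF_{(a)}+\cdots+\cF_{(g)}+\cF_{\rm jac}+\cF_{\rm cor}
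\]
as two parameters $\alpha$ and $\lambda$ (their $\tilde\lambda$) tend to infinity at fixed ratio. The separate terms also contain an arbitrary function $f$. We use units $g/2\pi=1$, write their integration variable as $\tan\pi x$, and define
\[
L=\ln\alpha,\qquad
l(x)=L+\ln\bigl[(\lambda+\tfrac1{4\lambda})\sin2\pi x\bigr],\qquad
W(l)=\operatorname{erfi}\sqrt{2l}-i .
\]
Let $\tan\pi x_0=1/2\lambda$, so that $l(x_0)=L$. The symbol $\int$ without limits means $\int_{x_0}^{1/4}dx$, and trigonometric functions have the argument $2\pi x$.

The term $\cF_{(d)}$ is the world-sheet integral over $x_1<x<\frac14$ and $t<T(x)$, where
\[
x_1=\frac{1-\alpha^{-2}}{2\pi\lambda},\qquad
e^{2\pi T}=e^{2l}+2\sin^2\,(\cot^2-\lambda^2f^2).
\]
Split $\phi$ as in \eqref{partial}. The regular part gives $\cA^{(1)}-8\sqrt{2\pi}\int\sqrt l$, with $\cA^{(1)}$ as in \eqref{bos}. For the pole part use
\[
\frac\pi{\sqrt2}\int_{t_c}^{T}\frac{dt}{\sqrt t\,\eta(it)^{24}}
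=c_0+\frac\pi2W(\pi T)+24\pi\sqrt{2T}+O(e^{-2\pi T}),
\]
where $c_0$ is a constant. Expand to second order in $e^{2\pi T}-e^{2l}$, integrate the term $\sqrt l/\sin^2$ by parts, and use
\[
2\pi\int_{x_1}^{x_0}\frac{dx}{\sin^2}=\frac\lambda{\alpha^2}-\frac1{12\lambda}+O(\lambda^{-3}).
\]
Up to terms that vanish in the limit, the result is
\begin{align*}
\cF_{(d)}={}&\cA^{(1)}-8\sqrt{2\pi}\int\sqrt l
+\frac\lambda{2\pi}\bigl(c_0+24\sqrt{2\pi L}\bigr)
+\frac\pi2\int\frac{W(l)}{\sin^2}\\
&+\Bigl(\frac\lambda{4\alpha^2}-\frac1{48\lambda}\Bigr)W(L)
+\sqrt{\frac\pi2}\int\frac{25\cot^2-\lambda^2f^2}{\sqrt l}
-\frac{\sqrt{2\pi}\,\lambda^2}{8\alpha^2}\int\frac{f^4}{l^{3/2}} .
\end{align*}
To the same accuracy, and after one integration by parts in $\cF_{\rm jac}$, the other eight terms are
\begin{align*}
\cF_{(a)}+\cF_{(b)}+\cF_{(e)}+\cF_{(g)}
&=-\frac\lambda{2\pi}\bigl(c_0+24\sqrt{2\pi L}\bigr)-\frac\lambda{4\alpha^2}W(L),\\
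\cF_{(c)}+\cF_{(f)}&=-\frac\pi2\int\frac{W(l)}{\sin^2}+\sqrt{\frac\pi2}\int\frac{\lambda^2f^2}{\sqrt l},\\
\cF_{\rm jac}&=8\sqrt{2\pi}\int\sqrt l-25\sqrt{\frac\pi2}\int\frac{\cot^2}{\sqrt l},\\
\cF_{\rm cor}&=\frac{\sqrt{2\pi}\,\lambda^2}{8\alpha^2}\int\frac{f^4}{l^{3/2}}+\frac{W(L)}{48\lambda}.
\end{align*}
In the sum of all nine, everything cancels except $\cA^{(1)}$.

\end{document}
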